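\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\res}{\mathrm R}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Gs}{\Gamma_{\mathrm s}}
\newcommand{\Cc}{C_{\mathrm c}(\bR,\fh)}
\DeclareMathOperator{\Dom}{Dom}
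\DeclareMathOperator{\spec}{sp}
\newcommand{\sslim}{\mathop{\mathrm s^*\text{-}\mathrm{lim}}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Extended Weak Coupling Limit\\
for Pauli-Fierz Operators}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\footnotesize\noindent{\bf Abstract:}
Derezi\'nski and De Roeck \cite{DD} proved that the rescaled unitary
evolution of a finite quantum system weakly coupled to a Bose field converges
$*$-strongly to a Langevin-Schr\"odinger dynamics. We give a short,
self-contained proof under the same assumptions. One commutation and the
unitarity of the evolution show that its matrix elements between exponential
vectors solve a linear ordinary differential equation, up to a small error.
Averaging this equation gives the theorem. No sums over pairings occur, and the
theorems of Davies and D\"umcke are not used. The argument also shows that the
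convergence is uniform on bounded time intervals.\par}

\section{Introduction}

Quantum Langevin equations are a standard description of a small system in
contact with a large environment, and one would like to derive them from a
Hamiltonian model by as transparent an argument as possible. At weak coupling,
Davies \cite{Da} derived the Markovian evolution of the small system. Accardi,
Frigerio and Lu \cite{AFL} included the environment in the limit, at the level
of matrix elements. Derezi\'nski and De Roeck \cite{DD} turned this into a
statement about strong convergence of operators, which they named the
{\em extended weak coupling limit}. In this paper we reduce their theorem to the
averaging of a linear differential equation for finite matrices.

\subsection{The extended weak coupling limit}

The model is the Pauli-Fierz operator
\[
H_\la=K+\dd\Gamma(H_\res)+\la\big(a^*(V)+a(V)\big)
\quad\text{on}\quad \cK\otimes\Gs(\cH_\res),\qquad \dim\cK<\infty .
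\]
The main result of \cite{DD}, Theorem 5.4 there, asserts in particular that
\[
\sslim_{\la\downarrow0}\;
\e^{\iu\la^{-2}tZ_\ren}\,\Gamma(J_\la^*)\,\e^{-\iu\la^{-2}tH_\la}\,\Gamma(J_\la)=U_t .
\]
Here $J_\la$ rescales the boson energies near the Bohr frequencies of $K$, the
operator $Z_\ren$ removes the fast phases, and $U_t$ is a unitary evolution
driven by quantum white noise.

\subsection{The method}

Let $T(t,s)$ be the propagator in the interaction picture, and differentiate its
matrix element between two exponential vectors with respect to $t$. The creation
operator acts on the left vector and becomes a number. So does the annihilation
operator, once it has been commuted to the right through $T(t,s)$. The
commutator is an integral over $r$ of terms $T(t,r)DT(r,s)$, with $D$ an
operator on $\cK$, weighted by the reservoir correlation at time $t-r$.

We do not expand these terms. The weight is integrable, so only $t-r$ of order
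one matters. Over such a time $T(t,r)^*$ moves the left exponential vector by
$O(\la)$, so $D$ can be taken out in front. The long factor $T(r,s)$ is unitary
and costs nothing in the estimate. The two factors then recombine to $T(t,s)$,
and the equation closes.

\subsection{Comparison with previous results}

The only earlier proof of the theorem that we know is the one in \cite{DD}; see
also the review \cite{DD2}. It has five stages.
\begin{enumerate}
\item The vacuum expectation of the propagator is expanded in Wick pairings.
The sum is bounded uniformly in $\la$, the non-consecutive pairings are removed,
and a theorem of Davies \cite{Da} is applied to the rest.
\item A second analysis of pairings, following D\"umcke \cite{Du}, gives the
limit of multi-time correlations.
\item A resummation formula expresses the full propagator through these
correlations.
\item The limit is taken term by term in the resummed series.
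\item Weak convergence of contractions to a unitary is upgraded to $*$-strong
convergence.
\end{enumerate}
We keep the last stage. The first four are replaced by Subsections
\ref{sec:local} and \ref{sec:aver}. Series serve only to construct the two
dynamics, and none has to be controlled uniformly in $\la$.

Related limit theorems, with other modes of convergence, are proved in
\cite{AFL,Go} by estimating all orders of the perturbation series, and in
\cite{Re} by means of bounds on all $n$-point functions of the reservoir. The
semigroup method of \cite{BHS} avoids expansions, but there the evolution
already solves a quantum stochastic equation before the limit is taken.

The ingredients of our proof have precedents. Testing on exponential vectors and
normal ordering the equation of motion go back to \cite{AFL}; see also
\cite{ALV}. For a vacuum initial state, our exact identity \eqref{exact} is a
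form of the non-Markovian stochastic Schr\"odinger equation of Di\'osi and
Strunz \cite{DS}, whose short-memory expansion is derived formally in
\cite{YDGS}. The closest relative of our main estimate is the bound of Nathan
and Rudner \cite{NR} on the Born-Markov approximation, developed further in
\cite{AN}. It too starts from a single contraction. It concerns the reduced
density matrix and assumes that the correlation function has a finite first
moment. We estimate matrix elements of the unitary itself, which retain the
state of the reservoir, and we need only integrability. Finally, averaging
through an integration by parts is classical; see \cite{BFGY} for a recent
account.

\subsection{Outline}

Section \ref{sec:not} fixes the notation. Sections \ref{sec:LS} and
\ref{sec:PF} recall the limiting dynamics and the physical model of \cite{DD}.
Section \ref{sec:res} states the results, and Section \ref{sec:proofs} contains
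the proofs.

\section{Preliminaries and notation}\label{sec:not}

Throughout, $\cK$ is a finite-dimensional Hilbert space. Scalar products are
antilinear in the first argument, and tensor factors equal to the identity are
omitted. A family of operators converges $*$-strongly if both it and the family
of adjoints converge strongly.

Let $\cR$ be a Hilbert space, $\Gs(\cR)$ its bosonic Fock space, $N$ the number
operator and $P_m$ the projection onto $m$ particles. For $f\in\cR$ we write
$|f\rangle$ for the map $\cK\ni u\mapsto u\otimes f$ and $\langle f|$ for its
adjoint. Every $R\in\cB(\cK,\cK\otimes\cR)$ is a finite sum
$\sum_jD_j\otimes|\phi_j\rangle$, and one sets
\[
a^*(R)=\sum_jD_j\otimes a^*(\phi_j),\qquad a(R)=\sum_jD_j^*\otimes a(\phi_j).
\]
On the $m$-particle space both have norm at most $\sqrt{m+1}\,\|R\|$. Note that
$\langle f|R$ and $R^*|f\rangle$ are operators on $\cK$.

We use exponential vectors in the form of the maps
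\[
E(f):\cK\to\cK\otimes\Gs(\cR),\qquad
E(f)u=u\otimes\sum_{m\ge0}\frac{f^{\otimes m}}{\sqrt{m!}} .
\]
Their ranges span a dense subspace when $f$ runs through a dense subset of
$\cR$. For $D\in\cB(\cK)$ and a contraction $J$ between one-particle spaces,
\begin{equation}\label{exp}
\begin{gathered}
E(f)^*E(g)=\e^{\langle f|g\rangle},\qquad DE(f)=E(f)D,\qquad
\Gamma(J)E(f)=E(Jf),\\
a(\phi)E(g)=\langle\phi|g\rangle E(g),\qquad
E(f)^*a^*(R)=\big(\langle f|R\big)E(f)^* .
\end{gathered}
\end{equation}
Finally, $\triangle_n[s,t]=\{(r_1,\dots,r_n):s<r_1<\dots<r_n<t\}$.

\section{The Langevin-Schr\"odinger dynamics}\label{sec:LS}

\subsection{Definition}

Let $\fh$ be a Hilbert space, and let $\Upsilon\in\cB(\cK)$ and
$\nu\in\cB(\cK,\cK\otimes\fh)$ satisfy
\begin{equation}\label{diss}
\iu\Upsilon-\iu\Upsilon^*=\nu^*\nu .
\end{equation}
Put $\cZ_\res=L^2(\bR,\fh)$ and $\cZ=\cK\otimes\Gs(\cZ_\res)$, and let $Z_\res$
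be multiplication by $x$ on $\cZ_\res$. We write
\[
e_r(x)=(2\pi)^{-1/2}\e^{\iu rx},\qquad
\hat f(r)=\int\overline{e_r(x)}f(x)\,\dd x,\qquad
\xi(r)=a^*(e_r\otimes\nu)+a(e_r\otimes\nu).
\]
For $t\ge s$ consider
\begin{equation}\label{series}
W(t,s)=\sum_{n\ge0}(-\iu)^n\!\!\int\limits_{\triangle_n[s,t]}\!\!
{:}\,\e^{-\iu(t-r_n)\Upsilon}\xi(r_n)\e^{-\iu(r_n-r_{n-1})\Upsilon}\cdots
\xi(r_1)\e^{-\iu(r_1-s)\Upsilon}{:}\;\dd^nr .
\end{equation}
The colons place the creation operators to the left of the annihilation
operators and leave the order of the operators on $\cK$ unchanged. The series is
a quadratic form on the span of the vectors $u\otimes f^{\otimes m}$ with
$f\in\Dom Z_\res$. The {\em Langevin-Schr\"odinger dynamics} of \cite{DD} is
\[
U_t=\e^{-\iu t\dd\Gamma(Z_\res)}W(t,0),\qquad U_{-t}=U_t^*,\qquad t\ge0 .
\]
Set $W(s,t)=W(t,s)^*$. Since $\e^{\iu sZ_\res}e_r=e_{r+s}$, we have
\begin{equation}\label{WU}
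W(t,s)=\e^{\iu t\dd\Gamma(Z_\res)}U_{t-s}\,\e^{-\iu s\dd\Gamma(Z_\res)},
\qquad t,s\in\bR .
\end{equation}

It is a classical fact \cite{HP,Ma} that
\begin{equation}\label{unit}
\text{the forms $W(t,s)$ extend to unitaries, strongly continuous in $(t,s)$.}
\end{equation}
In \cite{DD} this is taken from the literature as part of the definition of the
limit. For completeness, Subsection \ref{sec:unit} proves it for the $\Upsilon$
and $\nu$ of our model. The $U_t$ also form a group, but we will not use this.

\subsection{Matrix elements between exponential vectors}

For $f,g\in\cZ_\res$ let $Y_{f,g}(t,s)\in\cB(\cK)$ be the solution of
$\partial_tY_{f,g}(t,s)=A_{f,g}(t)Y_{f,g}(t,s)$, $Y_{f,g}(s,s)=1$, with the
locally integrable coefficient
\begin{equation}\label{A}
A_{f,g}(t)=-\iu\big(\Upsilon+\langle\hat f(t)|\nu+\nu^*|\hat g(t)\rangle\big).
\end{equation}

\begin{lemma}\label{lem:char}
Let $t\ge s$. A bounded operator $W$ on $\cZ$ extends the form $W(t,s)$ if and
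only if
\begin{equation}\label{char}
E(f)^*\,W\,E(g)=\e^{\langle f|g\rangle}\,Y_{f,g}(t,s)
\end{equation}
for all $f,g\in\Cc$. In that case \eqref{char} holds for all $f,g\in\cZ_\res$.
\end{lemma}

\begin{proof}
Both sides of \eqref{char} are continuous in $f,g\in\cZ_\res$, so we may replace
$\Cc$ by $\Dom Z_\res$. By \eqref{exp}, placing a term of \eqref{series} between
$E(f)^*$ and $E(g)$ produces the factor $\e^{\langle f|g\rangle}$ and replaces
each $\xi(r)$ by $\langle\hat f(r)|\nu+\nu^*|\hat g(r)\rangle$. The resulting
series is the expansion of $Y_{f,g}(t,s)$ around $\e^{-\iu(t-s)\Upsilon}$. Now
replace $f,g$ by $zf,wg$. Both sides of \eqref{char} become entire functions of
$(\bar z,w)$. Equality of their Taylor coefficients says exactly that $W$ and
the form agree between all vectors $u\otimes f^{\otimes m}$ and
$u'\otimes g^{\otimes m'}$.
\end{proof}

\section{The Pauli-Fierz operator}\label{sec:PF}

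\subsection{Definitions and assumptions}

Let $K$ and $H_\res$ be self-adjoint operators on $\cK$ and on a Hilbert space
$\cH_\res$, and let $V\in\cB(\cK,\cK\otimes\cH_\res)$. On
$\cH=\cK\otimes\Gs(\cH_\res)$ put $H_0=K+\dd\Gamma(H_\res)$ and
\[
H^{\mathrm I}(t)=a^*(V(t))+a(V(t)),\qquad
V(t)=\e^{\iu t(K+H_\res)}V\e^{-\iu tK}.
\]
As in \cite{DD}, the self-adjoint operator $H_\la=H_0+\la(a^*(V)+a(V))$ is
defined through its propagator in the interaction picture. For $t\ge s$, on
vectors with finitely many particles,
\begin{equation}\label{dyson}
\begin{split}
T_\la(t,s)&:=\e^{\iu tH_0}\e^{-\iu(t-s)H_\la}\e^{-\iu sH_0}\\
&\phantom{:}=\sum_{n\ge0}(-\iu\la)^n\int_{\triangle_n[s,t]}
H^{\mathrm I}(r_n)\cdots H^{\mathrm I}(r_1)\,\dd^nr .
\end{split}
\end{equation}
For $t<s$ the integrals are read as oriented iterated integrals.

Let $1_k$ be the spectral projection of $K$ for the eigenvalue $k$, and let
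$\cF=\{k-k':k,k'\in\spec K\}$ be the set of Bohr frequencies. The following are
the three hypotheses of \cite{DD}.

\begin{assumption}\label{as1}
The points $\om\in\cF$ have disjoint open neighbourhoods $I_\om$ such that the
range of $1_{I_\om}(H_\res)$ is identified with $L^2(I_\om,\fh_\om)$, for some
Hilbert space $\fh_\om$, and $H_\res$ acts there as multiplication by the
variable.
\end{assumption}

\begin{assumption}\label{as2}
For $u\in\cK$, the component of $Vu$ in $L^2(I_\om,\cK\otimes\fh_\om)$ is
$y\mapsto v(y)u$, where $v:I_\om\to\cB(\cK,\cK\otimes\fh_\om)$ is measurable and
is continuous at the point $\om$.
\end{assumption}

\begin{assumption}\label{as3}
$\displaystyle\int_0^\infty\|V^*S\,\e^{-\iu t(K+H_\res)}V\|\,\dd t<\infty$ for
every $S\in\cB(\cK)$.
\end{assumption}

\subsection{Asymptotic dynamics}

Set $\fh=\bigoplus_{\om\in\cF}\fh_\om$ and\footnote{In the formula defining
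$\nu$ in the arXiv version of \cite{DD}, the two projections are printed in the
opposite order. The order in \eqref{nu} conserves energy, and it is the one used
there to compute $\nu^*\nu$.}
\begin{align}
\nu&=\sqrt{2\pi}\sum_{\om\in\cF}\ \sum_{k-k'=\om}1_{k'}\,v(\om)\,1_k ,
\label{nu}\\
\Upsilon&=-\iu\sum_k1_k\,Q(\infty)\,1_k,\qquad
Q(t)=\int_0^tV^*\e^{-\iu r(K+H_\res)}V\e^{\iu rK}\,\dd r .\label{Ups}
\end{align}
These operators satisfy \eqref{diss}. Indeed,
\[
\iu\Upsilon-\iu\Upsilon^*=\sum_{k,k'}\int_\bR\e^{\iu r(k-k')}\,
1_kV^*1_{k'}\e^{-\iu rH_\res}V1_k\,\dd r .
\]
The integrands are integrable by Assumption \ref{as3}, so the measure
$1_kV^*1_{k'}1_{\dd y}(H_\res)V1_k$ has a continuous density. By Assumption
\ref{as2} its value at $\om=k-k'$ is $1_kv(\om)^*1_{k'}v(\om)1_k$. By Fourier
inversion each integral is $2\pi$ times this value, and the sum is $\nu^*\nu$.

From now on $\cZ$, $W(t,s)$ and $U_t$ are built from these data. With
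$1_{\res_\om}$ the projection of $\cZ_\res$ onto $L^2(\bR,\fh_\om)$, we put
\[
Z_\ren=K+\dd\Gamma\Big(\sum_{\om\in\cF}\om\,1_{\res_\om}\Big).
\]

\subsection{Scaling}

The partial isometry $J_\la:\cZ_\res\to\cH_\res$ has range
$\bigoplus_\om L^2(I_\om,\fh_\om)$ and acts on $f=(f_\om)_{\om\in\cF}$ by
\[
(J_\la f)(y)=\la^{-1}f_\om\big(\la^{-2}(y-\om)\big),\qquad y\in I_\om .
\]
It implements the substitution $y=\om+\la^2x$, and therefore
\begin{equation}\label{free}
\e^{\iu\la^{-2}tZ_\ren}\,\Gamma(J_\la^*)\,\e^{-\iu\la^{-2}tH_0}
=\e^{-\iu t\dd\Gamma(Z_\res)}\,\Gamma(J_\la^*).
\end{equation}

\section{Results}\label{sec:res}

We begin with the estimate on which the proof rests. It involves neither the
scaling nor the asymptotic space.

\begin{theorem}\label{thm:local}
Suppose Assumption \ref{as3} holds. For $f,g\in\cH_\res$ let
$M(t)=E(f)^*T_\la(t,s)E(g)\in\cB(\cK)$. Then, as $\la\downarrow0$,
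\begin{equation}\label{local}
M'(t)=-\Big(\iu\la\langle f|V(t)+\iu\la V(t)^*|g\rangle
+\la^2\!\int_s^tV(t)^*V(r)\,\dd r\Big)M(t)+o(\la^2),
\end{equation}
uniformly for all $t\ge s$ and for $f,g$ in bounded subsets of $\cH_\res$.
\end{theorem}

From it we deduce the theorem of Derezi\'nski and De Roeck
\cite[Theorem 5.4]{DD}.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as1}, \ref{as2} and \ref{as3} hold. Then for all
$t,s\in\bR$,
\begin{gather}
\sslim_{\la\downarrow0}\;
\Gamma(J_\la^*)\,T_\la(\la^{-2}t,\la^{-2}s)\,\Gamma(J_\la)
=\e^{\iu t\dd\Gamma(Z_\res)}U_{t-s}\,\e^{-\iu s\dd\Gamma(Z_\res)},\label{main1}\\
\sslim_{\la\downarrow0}\;
\e^{\iu\la^{-2}tZ_\ren}\,\Gamma(J_\la^*)\,\e^{-\iu\la^{-2}tH_\la}\,\Gamma(J_\la)
=U_t .\label{main2}
\end{gather}
On each vector the convergence is uniform for $t,s$ in bounded sets.
\end{theorem}

\begin{remark}
The uniformity in time is not part of the statement in \cite{DD}. The vacuum
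expectation of \eqref{main1} reads
$E(0)^*T_\la(\la^{-2}t,\la^{-2}s)E(0)\to\e^{-\iu(t-s)\Upsilon}$ for $t\ge s$.
This reduced limit is the first step of the proof in \cite{DD}, whereas here it
is a consequence.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{An invariant domain}\label{sec:dom}

We recall the standard bound behind the definition \eqref{dyson}, because it
also settles all questions of domain. Let $\cE$ be the Fr\'echet space of those
$\psi\in\cH$ for which $\|\psi\|_c:=\sum_mc^m\|P_m\psi\|$ is finite for every
$c\ge1$. It contains the range of each $E(f)$, and creation and annihilation
operators act continuously on it.

The product $H^{\mathrm I}(r_n)\cdots H^{\mathrm I}(r_1)P_m$ is a sum of $2^n$
terms. Each maps into a single sector with at most $m+n$ particles and has norm
at most $\|V\|^n\sqrt{(m+n)!/m!}\le\|V\|^n2^{m+n}\sqrt{n!}$. Hence
\[
\|H^{\mathrm I}(r_n)\cdots H^{\mathrm I}(r_1)\psi\|_c
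\le(4c\|V\|)^n\sqrt{n!}\;\|\psi\|_{2c}.
\]
The simplex has volume $|t-s|^n/n!$. So for fixed $\la$ the series \eqref{dyson}
converges in $\cE$, defines operators on $\cE$ that are equicontinuous for
bounded $t,s$, and can be differentiated term by term:
\begin{equation}\label{schr}
\partial_tT_\la(t,s)=-\iu\la H^{\mathrm I}(t)T_\la(t,s),\qquad
\partial_sT_\la(t,s)=\iu\la T_\la(t,s)H^{\mathrm I}(s).
\end{equation}
These equations show that the sum of the series preserves the norm of $\cH$ and
satisfies $T_\la(t,r)T_\la(r,s)=T_\la(t,s)$, so it does extend to a unitary
propagator. The computations of the next subsection take place on $\cE$.

\subsection{Proof of Theorem \ref{thm:local} -- the differential equation}
\label{sec:local}

Let $(w_p)$ be an orthonormal basis of eigenvectors of $K$. As in \cite{DD},
write $V=\sum_jD_j\otimes|\phi_j\rangle$, where $j=(p,q)$ and
$D_j=|w_p\rangle\langle w_q|$. For $S=|w_p\rangle\langle w_{p'}|$ we have
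\[
|\langle w_q|V^*S\,\e^{-\iu t(K+H_\res)}Vw_{q'}\rangle|
=|\langle\phi_{(p,q)}|\e^{-\iu tH_\res}\phi_{(p',q')}\rangle| .
\]
Thus, by Assumption \ref{as3}, the function
\[
h(t):=\sum_{j,l}|\langle\phi_j|\e^{-\iu tH_\res}\phi_l\rangle|
\]
is integrable on $[0,\infty)$. We have
$V(t)=\sum_jD_j(t)\otimes|\phi_j(t)\rangle$, where
$\phi_j(t)=\e^{\iu tH_\res}\phi_j$ and $D_j(t)=\e^{\iu tK}D_j\e^{-\iu tK}$ has
norm one.

Write $T=T_\la$. Differentiating $r\mapsto T(t,r)a(\phi)T(r,s)$ with the help of
\eqref{schr} and $[a(\phi),H^{\mathrm I}(r)]=\langle\phi|V(r)$ gives the
pull-through formula
\begin{equation}\label{pull}
a(\phi)T(t,s)=T(t,s)a(\phi)
-\iu\la\int_s^tT(t,r)\,\big(\langle\phi|V(r)\big)\,T(r,s)\,\dd r .
\end{equation}
In $M'(t)=-\iu\la E(f)^*H^{\mathrm I}(t)T(t,s)E(g)$ we apply \eqref{pull} to each
$a(\phi_j(t))$ and then use \eqref{exp}. The result is the exact identity
\begin{equation}\label{exact}
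\begin{split}
M'(t)={}&-\iu\la\big(\langle f|V(t)+V(t)^*|g\rangle\big)M(t)\\
&-\la^2\sum_{j,l}\int_s^t\langle\phi_j(t)|\phi_l(r)\rangle\,
D_j(t)^*E(f)^*\,T(t,r)D_l(r)\,T(r,s)E(g)\,\dd r .
\end{split}
\end{equation}
If $T(t,r)D_l(r)$ is replaced by $D_l(r)T(t,r)$, the second line becomes
$-\la^2\int_s^tV(t)^*V(r)\,\dd r\,M(t)$, as required in \eqref{local}. It remains
to bound the cost of this replacement.

Let $C$ denote constants depending only on $\|V\|$ and on upper bounds for
$\|f\|$ and $\|g\|$. By the second equation in \eqref{schr},
\[
(T(r,t)-1)E(f)=\iu\la\int_r^tT(r,r')H^{\mathrm I}(r')E(f)\,\dd r' .
\]
Here $T$ is unitary and
$\|H^{\mathrm I}(r')E(f)\|\le2\|V\|\,\|(N+1)^{1/2}E(f)\|\le C$. The left side
also has norm at most $2\|E(f)\|$. Taking adjoints, we get
\[
\|E(f)^*(T(t,r)-1)\|\le C\min\{1,\la(t-r)\}.
\]
Since $E(f)^*D_l(r)=D_l(r)E(f)^*$, it follows that
\[
\|E(f)^*[T(t,r),D_l(r)]\|=\|E(f)^*[T(t,r)-1,D_l(r)]\|
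\le2C\min\{1,\la(t-r)\}.
\]
Finally, $\|T(r,s)E(g)\|=\|E(g)\|$. The replacement therefore changes
\eqref{exact} by at most
\[
C\la^2\int_0^\infty h(r)\min\{1,\la r\}\,\dd r ,
\]
which is $o(\la^2)$ by dominated convergence. \qed

\subsection{Averaging}\label{sec:aver}

Define the contractions
\[
W_\la(t,s)=\Gamma(J_\la^*)\,T_\la(\la^{-2}t,\la^{-2}s)\,\Gamma(J_\la).
\]

\begin{proposition}\label{prop:weak}
For $f,g\in\Cc$ and $\tau<\infty$,
\[
\lim_{\la\downarrow0}E(f)^*W_\la(t,s)E(g)=\e^{\langle f|g\rangle}Y_{f,g}(t,s)
\]
uniformly for $-\tau\le s\le t\le\tau$.
\end{proposition}

\begin{proof}
All bounds and limits below are uniform in this range of times. Take $\la$ so
small that $\om+\la^2x\in I_\om$ for all $\om\in\cF$ and all $x$ in the supports
of $f$ and $g$. The function $M_\la(t)=E(f)^*W_\la(t,s)E(g)$ is bounded by
$\|E(f)\|\|E(g)\|$, and $M_\la(s)=\e^{\langle f|g\rangle}$. Theorem
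\ref{thm:local}, applied to $J_\la f$ and $J_\la g$, gives
\begin{equation}\label{ode}
M_\la'(t)=A_\la(t)M_\la(t)+o(1),
\end{equation}
where, with $Q$ as in \eqref{Ups} and
$F_\la^f(t)=\la^{-1}\langle J_\la f|V(\la^{-2}t)$,
\[
A_\la(t)=-\iu F^f_\la(t)-\iu F^g_\la(t)^*
-\e^{\iu\la^{-2}tK}\,Q\big(\la^{-2}(t-s)\big)\,\e^{-\iu\la^{-2}tK}.
\]
Write $A=A_{f,g}$ and $Y=Y_{f,g}$. We claim that $A_\la$ stays bounded as
$\la\downarrow0$ and that
\begin{equation}\label{B}
B_\la(t):=\int_s^t\big(A_\la(r)-A(r)\big)\dd r\longrightarrow0 .
\end{equation}

The substitution $y=\om+\la^2x$ gives
\[
F^f_\la(t)=\sum_{\om,k,k'}\int\e^{\iu t(x+\la^{-2}(\om+k'-k))}\,
\langle f_\om(x)|\,1_{k'}v(\om+\la^2x)1_k\,\dd x .
\]
Since $f$ has compact support and $v$ is continuous at $\om$, this is bounded,
and replacing $v(\om+\la^2x)$ by $v(\om)$ changes it by $o(1)$. The terms with
$k-k'=\om$ then add up to $\langle\hat f(t)|\nu$, by \eqref{nu}. In every other
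term the time integral of the exponential is $O(\la^2)$. The same applies to
$F^g_\la$.

The function $Q$ is bounded and has the limit $Q(\infty)$, so
$\int_0^{2\tau}\|Q(\la^{-2}r)-Q(\infty)\|\,\dd r\to0$. In \eqref{B} we may
therefore replace the last term of $A_\la(t)$ by
\[
-\sum_{k,k'}\e^{\iu\la^{-2}t(k'-k)}\,1_{k'}Q(\infty)1_k .
\]
The terms with $k=k'$ add up to $-\iu\Upsilon$, and the time integrals of the
others are $O(\la^2)$. In view of \eqref{A}, the claim is proved.

Now \eqref{ode} and $\partial_rY(t,r)=-Y(t,r)A(r)$ yield
\[
\partial_r\Big(Y(t,r)\big(1-B_\la(r)\big)M_\la(r)\Big)
=Y(t,r)\big(A(r)B_\la(r)-B_\la(r)A_\la(r)\big)M_\la(r)+o(1).
\]
By the claim the right side is $o(1)$. Integrating over $r\in[s,t]$, and using
$B_\la(s)=0$ and $B_\la(t)\to0$, we obtain
$M_\la(t)=Y(t,s)\e^{\langle f|g\rangle}+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The $W_\la(t,s)$ are contractions, and the ranges of the $E(f)$ with $f\in\Cc$
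span a dense subspace. So Proposition \ref{prop:weak} and Lemma \ref{lem:char}
show that $W_\la(t,s)\to W(t,s)$ weakly, uniformly for bounded $t\ge s$. Taking
adjoints exchanges $t$ and $s$, which removes the restriction $t\ge s$. As
$W(t,s)$ is unitary, for $\psi\in\cZ$ we have
\[
\|W_\la(t,s)\psi-W(t,s)\psi\|^2
\le2\operatorname{Re}\big\langle W(t,s)\psi\,\big|\,
\big(W(t,s)-W_\la(t,s)\big)\psi\big\rangle\longrightarrow0 .
\]
The convergence is uniform for $|t|,|s|\le\tau$, because the vectors
$W(t,s)\psi$ then form a compact set. Exchanging $t$ and $s$ gives the same for
the adjoints. By \eqref{WU}, this proves \eqref{main1}.

By \eqref{free}, the operator on the left of \eqref{main2} equals
$\e^{-\iu t\dd\Gamma(Z_\res)}W_\la(t,0)$. Hence \eqref{main2} follows from
\eqref{main1} with $s=0$. The uniformity carries over because
$\e^{-\iu t\dd\Gamma(Z_\res)}$ is strongly continuous. \qed

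\subsection{Unitarity of the limit}\label{sec:unit}

We close with a direct verification of the known fact \eqref{unit}, by the usual
summation over the emission times of the quanta. Proposition \ref{prop:weak} did
not use \eqref{unit}. It shows that for $t\ge s$ the contractions $W_\la(t,s)$
converge weakly to a contraction $W$ satisfying \eqref{char}. By Lemma
\ref{lem:char}, $W$ extends the form $W(t,s)$. By \eqref{char} it is weakly
continuous in $(t,s)$, so it suffices to show that it is unitary.

Represent one-particle vectors by their Fourier transforms. By \eqref{char}, $W$
acts as the identity on the tensor factor $\Gs(L^2(\bR\setminus[s,t],\fh))$,
which we drop. For $\hat f,\hat g$ continuous on $[s,t]$ put
\[
G=Y_{0,g},\qquad L(r)=|\hat g(r)\rangle-\iu\nu\in\cB(\cK,\cK\otimes\fh).
\]
The right side of \eqref{char} is the propagator generated by
$A_{0,g}(r)+\langle\hat f(r)|L(r)$. Expanding it in powers of $f$, we read off
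that the $n$-particle component of $WE(g)$ equals $\Psi_n/\sqrt{n!}$ on
$\triangle_n[s,t]$, where
\[
\Psi_n(r_1,\dots,r_n)=G(t,r_n)L(r_n)\cdots G(r_2,r_1)L(r_1)G(r_1,s).
\]
Therefore
\[
E(g)^*W^*WE(g)=\sum_{n\ge0}\int_{\triangle_n[s,t]}\Psi_n^*\Psi_n\,\dd^nr=:X(s).
\]
Differentiating this series with respect to the lower endpoint gives
\[
-X'=A_{0,g}^*X+XA_{0,g}+L^*XL,\qquad X(t)=1 .
\]
By \eqref{diss}, $A_{0,g}(r)^*+A_{0,g}(r)+L(r)^*L(r)=\|\hat g(r)\|^2$. Hence the
unique solution is the scalar
\[
X(s)=\exp\int_s^t\|\hat g(r)\|^2\,\dd r=E(g)^*E(g).
\]
The positive operator $1-W^*W$ thus vanishes on the range of every such $E(g)$,
and $W$ is an isometry.

Finally, take adjoints in \eqref{char} and reflect time by $r\mapsto s+t-r$.
This shows that $W^*$ is unitarily equivalent to a contraction satisfying
\eqref{char} with $(\Upsilon,\nu)$ replaced by $(-\Upsilon^*,-\nu)$. That pair
also obeys \eqref{diss}, so $W^*$ is an isometry as well. \qed

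\end{document}
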